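\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\HI}{\mathcal{HI}}
\newcommand{\HB}{\mathcal{HB}}
\newcommand{\IO}{\mathrm{IO}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Mod}{\mathop{\mathrm{Mod}}\nolimits}
\newcommand{\Out}{\mathop{\mathrm{Out}}\nolimits}
\newcommand{\cd}{\mathop{\mathrm{cd}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the homology of handlebody Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Handlebody group, Torelli group, homology of groups, abelian cycle}

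\begin{document}

\begin{abstract}
Let $\HI_g$ be the group of mapping classes of a genus~$g$ handlebody that act trivially on the homology of its boundary. For $g\ge3$ we prove that $\HI_g$ has cohomological dimension~$3g-5$ and that $\HH_k(\HI_g;\Z)$ has infinite rank whenever $2g-4\le k\le 3g-5$. This range starts one degree below the range known for the Torelli group of the surface. In particular, $\HI_3$ is not finitely presented, and the map from its second homology to that of the genus~$3$ Torelli group has a kernel of infinite rank. The classes of degree~$2g-4$ are abelian cycles built from annulus twists, and they are detected in the Torelli subgroup of~$\Out(F_g)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_g$ be an oriented handlebody of genus~$g$ and let $S_g=\partial V_g$. The \textit{handlebody group} $\Hb_g\subset\Mod(S_g)$ consists of the mapping classes that extend over~$V_g$. Denote by~$\I_g$ the Torelli group, that is, the kernel of the action of~$\Mod(S_g)$ on~$\HH_1(S_g)$. All homology is taken with integral coefficients. The \textit{handlebody Torelli group} is
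$$
\HI_g=\Hb_g\cap\I_g.
$$
It lies in the kernel~$\HB_g$ of the action of~$\Hb_g$ on~$\HH_1(V_g)$. The action on $\pi_1(V_g)=F_g$ gives a homomorphism
$$
\rho\colon\Hb_g\to\Out(F_g),
$$
which is well known to be surjective, see~\cite{Hen}. It takes $\HB_g$ to the group~$\IO_g$ of outer automorphisms acting trivially on~$\HH_1(F_g)$. Thus $\HI_g$ maps to two classical Torelli groups, $\I_g$ and~$\IO_g$.

A good deal is known about the finiteness properties of these two groups. Mess~\cite{Mes} showed that $\I_2$ is free of infinite rank. Bestvina, Bux, and Margalit~\cite{BBM10} proved that $\cd(\I_g)=3g-5$ and that the top homology group is infinitely generated. Gaifullin proved that $\HH_k(\I_g)$ has infinite rank for $2g-3\le k\le3g-6$, see~\cite{Gai18}, and that it is finitely generated for $k\le g-2$ and for $(g,k)=(3,2)$, see~\cite{Gai26a},~\cite{Gai26b}. For free groups, Krsti\'c and McCool~\cite{KM} showed that the Torelli subgroup in rank~$3$ is not finitely presented. Bestvina, Bux, and Margalit~\cite{BBM07} proved that $\cd(\IO_g)=2g-4$ and that $\HH_{2g-4}(\IO_g)$ is infinitely generated.

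On the handlebody side, Hirose~\cite{Hir} showed that $\Hb_g$ has virtual cohomological dimension~$4g-5$. Omori~\cite{Omo} found normal generators of~$\HI_g$, and Holden~\cite{Hol1},~\cite{Hol2} studied its second cohomology by means of the Johnson and Birman--Craggs--Johnson homomorphisms. We address the following questions.
\begin{itemize}
\item What is the cohomological dimension of~$\HI_g$?
\item In which degrees is its homology infinitely generated, and is $\HI_g$ finitely presented for all $g\ge3$?
\end{itemize}
Neither question is answered by the corresponding results for~$\I_g$ and~$\IO_g$ alone, since infinite generation of homology passes neither to subgroups nor to extensions. Our main result is as follows.

\begin{theorem}\label{thm_main}
Suppose that $g\ge3$. Then $\cd(\HI_g)=3g-5$, and $\HH_k(\HI_g)$ contains a free abelian subgroup of infinite rank for every~$k$ with $2g-4\le k\le3g-5$.
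\end{theorem}

Pairwise commuting elements $h_1,\dots,h_k$ of a group~$G$ define a homomorphism $\Z^k\to G$. The image of the fundamental class of~$\Z^k$ is the \textit{abelian cycle} $\CA(h_1,\dots,h_k)\in\HH_k(G)$. In the lowest degree we prove more.

\begin{theorem}\label{thm_low}
Suppose that $g\ge3$ and $\HI_g\subseteq G\subseteq\HB_g$. Then $\HH_{2g-4}(G)$ contains an infinite linearly independent system of abelian cycles, all coming from~$\HI_g$.
\end{theorem}

\begin{cor}\label{cor_fp}
No group~$G$ with $\HI_g\subseteq G\subseteq\HB_g$, where $g\ge3$, has a classifying space with finite $(2g-4)$-skeleton. In particular, $\HI_3$ and~$\HB_3$ are not finitely presented.
\end{cor}

Since $\HH_2(\I_3)$ is finitely generated~\cite{Gai26b}, we also see that the handlebody Torelli group behaves differently from the Torelli group of its boundary.

\begin{cor}
The kernel of $\HH_2(\HI_3)\to\HH_2(\I_3)$ has infinite rank.
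\end{cor}

\begin{remark}
The second question is answered only in part. We do not decide whether $\HH_k(\HI_g)$ is finitely generated for $k\le2g-5$, or whether $\HI_g$ is finitely presented for $g\ge4$.
\end{remark}

\begin{remark}
Linear independence is always deduced from a theorem about~$\I_g$ or~$\IO_g$, taken from~\cite{Mes}, \cite{BBM10}, \cite{Gai18}, or~\cite{BBM07}. What is new here is the construction of classes of~$\HI_g$ that these theorems detect. In degree~$2g-4$ this requires lifting a free abelian subgroup of~$\IO_g$ to commuting elements of~$\HI_g$.
\end{remark}

The paper is organized as follows. Section~\ref{sec_classes} describes the homology classes. Section~\ref{sec_known} states the results used to detect them. Theorem~\ref{thm_low} is proved in Section~\ref{sec_low}. The top degree is treated in Section~\ref{sec_top}, and the proof of Theorem~\ref{thm_main} is completed in Section~\ref{sec_mid}.

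\section{Systems of homology classes}\label{sec_classes}

We write $T_\gamma$ for the Dehn twist about a curve~$\gamma$. A \textit{meridian} is a simple closed curve on~$S_g$ that bounds a disk in~$V_g$. We use two standard kinds of elements of~$\Hb_g$, see~\cite{Hen}.
\begin{itemize}
\item If $\gamma$ is a meridian, then $T_\gamma\in\Hb_g$ and $\rho(T_\gamma)=1$.
\item If $\gamma\cup\gamma'$ bounds a properly embedded annulus $B\subset V_g$, then the twist along~$B$ restricts to $T_\gamma T_{\gamma'}^{-1}$ on~$S_g$. It inserts a copy of the core of~$B$, or of its inverse, into a loop at each crossing with~$B$.
\end{itemize}

Let $S_g^1$ be the complement of an open disk $D\subset S_g$. Denote by $\I_g^1$ and~$\HI_g^1$ the preimages of $\I_g$ and~$\HI_g$ in~$\Mod(S_g^1)$. An element of~$\HI_g^1$ extends to a homeomorphism of~$V_g$ fixing~$D$ pointwise. So if $V_{g+r}$ is obtained from~$V_g$ by a boundary connected sum along~$D$, extension by the identity defines a homomorphism
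\begin{equation}\label{eq_stab}
\HI_g^1\to\HI_{g+r}.
\end{equation}

\subsection{Abelian cycles of degree $2g-4$}\label{subsec_low}
Let $P$ be a torus with one boundary component. Then $P\times[0,1]$ is a handlebody of genus~$2$, and its boundary contains the annulus $A=\partial P\times[0,1]$. Choose numbers $0<s_0<s_1<\dots<s_{2g-4}<1$ and put
$$
\gamma_j=\partial P\times\{s_j\},\qquad A_j=\partial P\times[s_{j-1},s_j].
$$
For $1\le j\le2g-4$ choose a small disk~$D_j$ in the interior of~$A_j$, centered on a fixed vertical segment $\{p\}\times[0,1]$. For $1\le i\le g-2$ attach an orientable $1$-handle with feet $D_{2i-1}$ and~$D_{2i}$. The result is a handlebody of genus~$g$, which we identify with~$V_g$. Let $\mu_i$ be the boundary of the cocore of the $i$th handle. Define
\begin{equation}\label{eq_fh}
f_i=T_{\gamma_{2i-2}}T_{\gamma_{2i-1}}^{-1}T_{\mu_i},\qquad
h_i=T_{\gamma_{2i-1}}T_{\gamma_{2i}}^{-1}T_{\mu_i}^{-1}.
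\end{equation}

\begin{propos}\label{prop_fh}
The elements $f_1,h_1,\dots,f_{g-2},h_{g-2}$ commute pairwise and lie in~$\HI_g$.
\end{propos}

\begin{proof}
They commute because the curves $\gamma_j$ and~$\mu_i$ are pairwise disjoint.

Push the interior of~$A_j$ slightly into $P\times[0,1]$. This gives a properly embedded annulus $B_j\subset V_g$ with boundary $\gamma_{j-1}\cup\gamma_j$. Hence $T_{\gamma_{j-1}}T_{\gamma_j}^{-1}\in\Hb_g$. Since $\mu_i$ is a meridian, $f_i$ and~$h_i$ lie in~$\Hb_g$.

The two feet of every handle lie on the same side of each curve~$\gamma_{2i}$, so these curves separate~$S_g$. The curves $\gamma_{2i-2}$, $\gamma_{2i-1}$, and~$\partial D_{2i-1}$ bound a pair of pants, and $\partial D_{2i-1}$ is isotopic to~$\mu_i$. Therefore $[\gamma_{2i-1}]=\pm[\mu_i]$ in~$\HH_1(S_g)$. So $T_{\gamma_{2i-1}}$ and~$T_{\mu_i}$ act on homology in the same way, while the twists~$T_{\gamma_{2i}}$ act trivially. By~\eqref{eq_fh}, $f_i$ and~$h_i$ lie in~$\I_g$.
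\end{proof}

We put
$$
Z=\CA(f_1,h_1,\dots,f_{g-2},h_{g-2})\in\HH_{2g-4}(\HI_g).
$$
Since $\HI_g$ is normal in~$\Hb_g$, the group~$\Hb_g$ acts on~$\HH_*(\HI_g)$. Every class $\varphi_*Z$ with $\varphi\in\Hb_g$ is again an abelian cycle.

\subsection{Classes of degrees $2g-3,\dots,3g-6$}\label{subsec_mid}
Now write $V_g$ as a boundary connected sum of solid tori $W_0,\dots,W_{g-1}$ arranged in a chain. Let $\delta_i$ be the boundary of the disk along which $W_{i-1}$ meets~$W_i$, let $X_i=W_i\cap S_g$, and let $U_i\subset\HH_1(S_g)$ be the image of~$\HH_1(X_i)$. Choose a basis $a_i,b_i$ of~$U_i$ such that $b_i$ is the class of a meridian of~$W_i$ and $a_i\cdot b_i=1$. For $1\le i\le g-2$ choose two disjoint meridians $\beta_i,\beta_i'\subset X_i$ of class~$b_i$ that cut~$X_i$ into two pairs of pants, one adjacent to~$\delta_i$ and the other to~$\delta_{i+1}$.

The mapping classes $T_{\delta_i}$ and $e_i=T_{\beta_i}T_{\beta_i'}^{-1}$ are products of twists about disjoint meridians, and they act trivially on homology. So they commute and lie in~$\HI_g$. We obtain an abelian cycle
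$$
Y=\CA(e_1,\dots,e_{g-2},T_{\delta_1},\dots,T_{\delta_{g-1}})\in\HH_{2g-3}(\HI_g).
$$

Suppose that $1\le n\le g-3$, and put $g'=g-n-1\ge2$. The curve~$\delta_{n+1}$ cuts off the handlebody $W_{n+1}\cup\dots\cup W_{g-1}$ of genus~$g'$. The image of the corresponding homomorphism~\eqref{eq_stab} commutes with $e_1,\dots,e_n,T_{\delta_1},\dots,T_{\delta_n}$. These elements therefore define a homomorphism
$$
\Z^{2n}\times\HI_{g'}^1\to\HI_g.
$$
For $\xi\in\HH_{3g'-2}(\HI_{g'}^1)$, let
$$
Y_{n,\xi}\in\HH_{3g-5-n}(\HI_g)
$$
be the image of the cross product of the fundamental class of~$\Z^{2n}$ with~$\xi$.

Finally, choose a meridian~$\mu$ of class $b_0-b_1$. It can be obtained as a band sum of meridians of $W_0$ and~$W_1$. Put $\tau=T_\mu\in\Hb_g$. The following lemma holds for all $g\ge2$.

\begin{lem}\label{lem_tau}
The element~$\tau$ fixes each class $a_0+\dots+a_n$ with $1\le n\le g-1$. The subgroups $\tau^j(U_0)$, where $j\in\Z$, are pairwise distinct. None of them equals~$\tau^l(U_i)$ with $i\ne0$.
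\end{lem}

\begin{proof}
The first assertion holds because $(a_0+\dots+a_n)\cdot(b_0-b_1)=0$. Further,
$$
\tau^j(U_0)=\langle a_0\pm jb_1,\,b_0\rangle,
$$
where the sign depends only on the convention for Dehn twists. These subgroups are distinct and contain~$b_0$. As $\tau$ fixes~$b_0$, no subgroup~$\tau^l(U_i)$ with $i\ne0$ contains~$b_0$.
\end{proof}

\section{Homology of the groups $\I_g$ and $\IO_g$}\label{sec_known}

We collect here the known results that we need.

\begin{fact}[Mess~\cite{Mes}]\label{fact_mess}
Dehn twists about separating curves on~$S_2$ that induce pairwise distinct unordered splittings of~$\HH_1(S_2)$ are linearly independent in~$\HH_1(\I_2)$.
\end{fact}

\begin{fact}[Bestvina, Bux, Margalit~\cite{BBM10}; see also {\cite[Section~2.2]{Gai18}}]\label{fact_top}
Suppose that $g\ge2$. Then $\cd(\I_g)=3g-5$. An embedding $S_g^1\hookrightarrow S_{g+1}$ whose complement is a one-holed torus induces an injection $\HH_{3g-2}(\I_g^1)\to\HH_{3g-2}(\I_{g+1})$.
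\end{fact}

The next statement is the special case of the independence theorems of~\cite[Section~2]{Gai18} that we use. We keep the notation of Subsection~\ref{subsec_mid}. We write~$\overline Y$ for the image of~$Y$ in~$\HH_{2g-3}(\I_g)$. For $\eta\in\HH_{3g'-2}(\I_{g'}^1)$, we write $\overline Y_{n,\eta}\in\HH_{3g-5-n}(\I_g)$ for the class defined in the same way as~$Y_{n,\xi}$, using the homomorphism $\Z^{2n}\times\I^1_{g'}\to\I_g$.

\begin{fact}[Gaifullin~\cite{Gai18}]\label{fact_mid}
Suppose that $g\ge3$.
\begin{enumerate}
\item Let $\varphi_j\in\Mod(S_g)$ be mapping classes fixing $x=a_0+\dots+a_{g-1}$. Suppose that the ordered splittings $(\varphi_jU_0,\dots,\varphi_jU_{g-1})$ are pairwise distinct, even up to reversal of the order. Then the classes~$(\varphi_j)_*\overline Y$ are linearly independent.
\item Suppose that $1\le n\le g-3$. If $\{\eta_\lambda\}$ is an infinite linearly independent system in~$\HH_{3g'-2}(\I_{g'}^1)$, then the classes~$\overline Y_{n,\eta_\lambda}$ are linearly independent.
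\end{enumerate}
\end{fact}

To match this with the terminology of~\cite{Gai18}, note that in~(1) the image under~$\varphi_j$ of the union of the curves $\beta_i$, $\beta_i'$, and~$\delta_i$ is a $\beta\delta$-multicurve for the indicated splitting and the class~$x$. In~(2) one takes $x=a_0+\dots+a_n$, the splitting $(U_0,\dots,U_{n-1},U_n\oplus\dots\oplus U_{g-1})$, and the curves with indices at most~$n$. The embedded copy of~$S_{g'}^1$ is bounded by~$\delta_{n+1}$. It is compatible with this multicurve because $a_n$ is represented by a curve in~$X_n$.

Let $x_1,\dots,x_g$ be a basis of~$F_g$, and put $c=[x_1,x_2]$. For $3\le i\le g$ let $L_i$ and~$R_i$ be the elements of~$\IO_g$ given by
$$
L_i\colon x_i\mapsto c\,x_i,\qquad R_i\colon x_i\mapsto x_i\,c,
$$
all other generators being fixed. These $2g-4$ elements commute. The infinite generation of~$\HH_{2g-4}(\IO_g)$ is proved in~\cite{BBM07} by showing that infinitely many conjugates of the corresponding torus are independent in homology. That is, the following holds.

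\begin{fact}[Bestvina, Bux, Margalit~\cite{BBM07}]\label{fact_out}
Suppose that $g\ge3$. Then the $\Out(F_g)$-orbit of the abelian cycle $\CA(L_3,R_3,\dots,L_g,R_g)$ contains an infinite linearly independent system in~$\HH_{2g-4}(\IO_g)$.
\end{fact}

\section{Proof of Theorem~\ref{thm_low}}\label{sec_low}

We use the model of~$V_g$ from Subsection~\ref{subsec_low}.

\begin{propos}\label{prop_image}
There is a basis $x_1,\dots,x_g$ of~$\pi_1(V_g)$ such that
$$
\rho(f_i)=L_{i+2}^{\pm1},\qquad \rho(h_i)=R_{i+2}^{\pm1},\qquad i=1,\dots,g-2.
$$
\end{propos}

\begin{proof}
Choose the annuli~$B_j$ inside a thin collar of~$A$ in $P\times[0,1]$. The annulus~$B_j$ cuts off from $P\times[0,1]$ a solid torus~$N_j$ that contains the foot~$D_j$ and no other foot. Let $p'\in P$ be a point just beyond the collar, joined to~$p$ by a short arc across it. Take the contractible segment $\{p'\}\times[0,1]$ as the base point.

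Let $x_1,x_2$ be generators of~$\pi_1(P,p')$, represented by loops that avoid the collar, such that $c=[x_1,x_2]$ is the class of the loop through~$p'$ parallel to~$\partial P$. Let $x_{i+2}$ be the loop that runs horizontally from the base segment to the center of~$D_{2i-1}$, passes through the $i$th handle, and returns horizontally from the center of~$D_{2i}$. Then $x_1,\dots,x_g$ is a basis of~$\pi_1(V_g)$.

The loops $x_1$ and~$x_2$ meet no annulus~$B_j$. The loop~$x_{i+2}$ crosses~$B_{2i-1}$ once, on entering~$N_{2i-1}$, and crosses~$B_{2i}$ once, on leaving~$N_{2i}$. It meets no other annulus. The core of each~$B_j$, joined horizontally to the base segment, represents~$c^{\pm1}$. So the twist along~$B_{2i-1}$ takes $x_{i+2}$ to $c^{\pm1}x_{i+2}$, and the twist along~$B_{2i}$ takes it to $x_{i+2}c^{\pm1}$. Both twists fix the other generators. Up to inversion, these twists are $f_iT_{\mu_i}^{-1}$ and $h_iT_{\mu_i}$, and $\rho(T_{\mu_i})=1$.
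\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_low}]
Inverting one entry of an abelian cycle changes its sign. Hence Proposition~\ref{prop_image} gives
$$
\rho_*Z=\pm\CA(L_3,R_3,\dots,L_g,R_g).
$$
By Fact~\ref{fact_out}, there are $\theta_1,\theta_2,\ldots\in\Out(F_g)$ such that the classes~$(\theta_j)_*\rho_*Z$ are linearly independent. Choose $\varphi_j\in\Hb_g$ with $\rho(\varphi_j)=\theta_j$. The composite
$$
\HH_{2g-4}(\HI_g)\to\HH_{2g-4}(G)\to\HH_{2g-4}(\IO_g)
$$
takes $(\varphi_j)_*Z$ to~$(\theta_j)_*\rho_*Z$. So the abelian cycles~$(\varphi_j)_*Z$ have linearly independent images in~$\HH_{2g-4}(G)$.
\end{proof}

Corollary~\ref{cor_fp} follows, since a group whose classifying space has finite $k$-skeleton has finitely generated~$\HH_k$, and a finitely presented group has finitely generated~$\HH_2$.

\section{The top degree}\label{sec_top}

By Fact~\ref{fact_top} we have $\cd(\HI_g)\le\cd(\I_g)=3g-5$.

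\begin{lem}\label{lem_birman}
For $g\ge2$ there is a commutative diagram
$$
\begin{CD}
\HH_{3g-5}(\HI_g)@>{\cong}>>\HH_{3g-2}(\HI_g^1)\\
@VVV@VVV\\
\HH_{3g-5}(\I_g)@>{\cong}>>\HH_{3g-2}(\I_g^1)
\end{CD}
$$
whose vertical arrows are induced by the inclusions.
\end{lem}

\begin{proof}
By the Birman exact sequence, the surjections $\I_g^1\to\I_g$ and $\HI_g^1\to\HI_g$ have the same kernel~$\Pi$, the fundamental group of the unit tangent bundle of~$S_g$. This bundle is a closed oriented aspherical $3$-manifold, and mapping classes preserve its orientation. So $\HH_q(\Pi)=0$ for $q>3$, and $\HH_3(\Pi)=\Z$ is a trivial module.

In both Lyndon--Hochschild--Serre spectral sequences we therefore have $E^2_{p,q}=0$ if $p>3g-5$ or $q>3$. The only term of total degree~$3g-2$ is~$E^2_{3g-5,3}$, and all differentials to or from it vanish. This gives the two isomorphisms. The diagram commutes because the spectral sequence is natural.
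\end{proof}

\begin{propos}\label{prop_top}
For $g\ge2$, the images of the homomorphisms
$$
\HH_{3g-5}(\HI_g)\to\HH_{3g-5}(\I_g),\qquad
\HH_{3g-2}(\HI_g^1)\to\HH_{3g-2}(\I_g^1)
$$
have infinite rank.
\end{propos}

\begin{proof}
By Lemma~\ref{lem_birman}, the two assertions are equivalent for each~$g$. We argue by induction on~$g$.

Suppose that $g=2$. The curves~$\tau^j(\delta_1)$ are separating meridians, so the twists about them lie in~$\HI_2$. By Lemma~\ref{lem_tau}, they induce pairwise distinct unordered splittings of~$\HH_1(S_2)$. By Fact~\ref{fact_mess}, these twists are linearly independent in~$\HH_1(\I_2)$.

Suppose that the proposition holds in genus~$g$. Write $V_{g+1}$ as the boundary connected sum of~$V_g$ and a solid torus. The homomorphism~\eqref{eq_stab} gives a commutative diagram
$$
\begin{CD}
\HH_{3g-2}(\HI_g^1)@>>>\HH_{3g-2}(\HI_{g+1})\\
@VVV@VVV\\
\HH_{3g-2}(\I_g^1)@>>>\HH_{3g-2}(\I_{g+1}).
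\end{CD}
$$
The left arrow has image of infinite rank, and the bottom arrow is injective by Fact~\ref{fact_top}. So the right arrow has image of infinite rank. Since $3g-2=3(g+1)-5$, the inductive step is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_mid}

\begin{propos}\label{prop_mid}
Suppose that $g\ge3$ and $2g-3\le k\le3g-6$. Then the image of $\HH_k(\HI_g)\to\HH_k(\I_g)$ has infinite rank.
\end{propos}

\begin{proof}
First let $k=2g-3$. By Lemma~\ref{lem_tau}, the mapping classes $\varphi_j=\tau^j$ satisfy the hypotheses of Fact~\ref{fact_mid}(1). Hence the abelian cycles $\tau^j_*Y\in\HH_{2g-3}(\HI_g)$ have linearly independent images in~$\HH_{2g-3}(\I_g)$.

Now let $k=3g-5-n$ with $1\le n\le g-3$. By Proposition~\ref{prop_top}, there is an infinite system of classes $\xi_\lambda\in\HH_{3g'-2}(\HI_{g'}^1)$ whose images~$\eta_\lambda$ in~$\HH_{3g'-2}(\I_{g'}^1)$ are linearly independent. The image of~$Y_{n,\xi_\lambda}$ in~$\HH_k(\I_g)$ is~$\overline Y_{n,\eta_\lambda}$. These images are linearly independent by Fact~\ref{fact_mid}(2).
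\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The group~$\HH_k(\HI_g)$ contains an infinite linearly independent system by Theorem~\ref{thm_low} for $k=2g-4$, by Proposition~\ref{prop_mid} for $2g-3\le k\le3g-6$, and by Proposition~\ref{prop_top} for $k=3g-5$. In particular $\HH_{3g-5}(\HI_g)\ne0$, so $\cd(\HI_g)\ge3g-5$. The opposite inequality was noted in Section~\ref{sec_top}.
\end{proof}

\end{document}
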